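\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathcal E}\def\oE{\overline{\mathbb E}}
\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\F{\mathcal F}
\def\N{\mathcal N}\def\cS{\mathcal S}\def\PL{\mathcal P_L}\def\W{\mathsf W}
\def\o{\omega}\def\O{\Omega}\def\f{\varphi}\def\e{\varepsilon}\def\U{\Upsilon}
\def\Lip{\mathrm{Lip}}\def\osc{\operatorname{osc}}\def\ch{\mathsf h}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{Step #1.}}}

\begin{document}
\title{Representation of stable nonlinear expectations\\ by path-dependent PDEs}
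\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a second order counterpart of the representation theorem of Coquet, Hu, M\'emin and Peng, with no convexity, nondegeneracy or Markov property. Consider a time-consistent nonlinear expectation dominated by drift and volatility uncertainty. Suppose that the law of its increments over a time $h$ is $\lambda(h)$-Lipschitz in the past, with $\int_0^1\lambda(h)\,dh/h<\infty$. Then it has a generator, and the generator determines it. If the generator is uniformly continuous, the associated path-dependent PDE satisfies comparison for semicontinuous viscosity solutions, with no structure condition. Conversely, generators that are Lipschitz for a H\"older norm of order less than $1/2$ produce such expectations. For $\lambda(h)=C/\ln(e/h)$ the generator may fail to exist.
\end{abstract}

\section{Introduction}

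This paper asks which dynamic nonlinear expectations $(\E_t)$ on the space $\O$ of continuous paths are solution operators of a path-dependent equation
\begin{equation}\label{PPDE}
-\partial_tu(t,\o)-G\big(t,\o,\partial_\o u(t,\o),\partial^2_{\o\o}u(t,\o)\big)=0\quad\mbox{on }[0,1)\times\O .
\end{equation}
The derivatives are those of Dupire \cite{Du}. The viscosity theory of \eqref{PPDE} was started in \cite{EKTZ,ETZ} in order to characterize values of non-Markov control problems and games. Comparison for degenerate equations was proved by Ren, Touzi and Zhang \cite{RTZ} and, for semicontinuous solutions, by Ren and Rosestolato \cite{RR}, under continuity in $L^p$ norms of the path. Zhou \cite{Zh} and Tang and Zhou \cite{TZ} reached the uniform norm, the latter under a version of the structure condition of \cite{CIL}. For Isaacs equations this condition asks for Lipschitz volatilities. Continuity of $G$ is not enough for uniqueness, even in the linear case \cite{Gi}.

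These works go from the generator to the expectation. The opposite direction is well understood when the volatility is fixed. Coquet, Hu, M\'emin and Peng \cite{CHMP} proved that a time-consistent expectation dominated by drift uncertainty is given by a backward SDE; see also \cite{HMPY,Co}. Their proof uses martingale representation under a reference measure, and no such measure exists under volatility uncertainty. There, the results known to us concern independent increments \cite{Pe,NN}, or convex expectations, described by sets of measures or penalties \cite{NS,CK}, or Markov semigroups that are convex \cite{BDKN} or are assumed to have a generator \cite{AGLM}.

We assume neither convexity nor any differentiability in time. Our only regularity assumption, called \emph{stability}, says that changing the past by $\delta$ changes the law of the next increments, over a time $h$, by at most $\lambda(h)\delta$ in a quadratic transport distance, where $\lambda$ satisfies Dini's condition. Lipschitz coefficients correspond to $\lambda(h)=C\sqrt h$. We prove the following.
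\begin{itemize}
\item Every stable nonlinear expectation has a generator $G$, possibly discontinuous. It is recovered from $G$, with an explicit rate, by solving \eqref{PPDE} with piecewise frozen paths (Theorem~\ref{thm:rep}).
\item Stability implies uniqueness. If $G$ is uniformly continuous and generates one stable expectation, then comparison holds for all bounded semicontinuous viscosity sub- and supersolutions (Theorem~\ref{thm:comp}). In particular, a degenerate martingale problem with uniformly continuous coefficients and one stable selection is well posed.
\item Generators that are Lipschitz for a H\"older seminorm of order $\kappa<1/2$ generate stable expectations (Theorem~\ref{thm:gen}). This includes games with rough volatility, and yields comparison for volatilities that are not H\"older continuous in the uniform norm. For $\lambda(h)=C\sqrt h$ we characterize the generators exactly.
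\item Among the moduli $\lambda(h)=C\ln^{-p}(e/h)$, the representation theorem holds if and only if $p>1$ (Theorem~\ref{thm:sharp}).
\end{itemize}
We do not know whether Dini's condition is also needed for comparison. Our theorem does not contain that of \cite{CHMP}, which requires no continuity in $\o$.

That a Lipschitz semigroup forces uniqueness is known for first order problems \cite{Br,BL}. That argument adds up local errors of size $o(h)$, whereas here the errors have size $o(\sqrt h)$ and must cancel. For random variables the cancellation is provided by stochastic sewing \cite{Le,ABC}. A nonconvex expectation has no probability measure under which to speak of orthogonality. Our main tool, Proposition~\ref{prop:sew}, replaces orthogonality by a class of transport costs that is preserved by concatenation. The costs are built from a smooth substitute for the squared uniform norm, in the spirit of \cite{Zh}. Freezing the path is a device of \cite{ETZ,BLT}.

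Section~\ref{sec:not} fixes the notations and Section~\ref{sec:def} defines stability. Section~\ref{sec:sew} contains the sewing argument. The four theorems are proved in Sections~\ref{sec:rep}--\ref{sec:sharp}. The facts about equations with constant coefficients are proved in the Appendix.

\section{Notations}\label{sec:not}

\paragraph{Canonical space.}
The horizon is $1$. Let $\O_h$ be the space of continuous paths $x\colon[0,h]\to\R^m$ with $x_0=0$, with uniform norm $\|x\|$, and let $\O:=\O_1$. We write $\bar x:=x_h$ for the endpoint and $\|x\|_t:=\sup_{s\le t}|x_s|$. The concatenation of $x\in\O_h$ and $y\in\O_k$ is $x\otimes y\in\O_{h+k}$, and $\o\otimes_tx:=\o|_{[0,t]}\otimes x$, kept constant afterwards. Points of $[0,1]\times\O$ are denoted by $\theta=(t,\o)$, and
$$d_\infty(\theta,\theta'):=|t-t'|+\|\o_{t\wedge\cdot}-\o'_{t'\wedge\cdot}\|,\qquad u^\theta(s,x):=u(t+s,\o\otimes_tx).$$
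Continuity and semicontinuity in $\theta$ refer to $d_\infty$. The bounded Lipschitz functions are denoted by $\Lip_b$. The space $\mathbb S^m$ of symmetric matrices has the operator norm. We set
$$\f^{\beta,\gamma}(x):=\beta\cdot\bar x+\tfrac12\gamma\bar x\cdot\bar x,\qquad
\f^{\alpha,\beta,\gamma}(s,x):=\alpha s+\beta\cdot x_s+\tfrac12\gamma x_s\cdot x_s .$$

\paragraph{Probability space.}
As in \cite{RR}, $\PL$ is the set of laws of a continuous semimartingale $B$, with drift and diffusion matrix bounded by $L$, together with a randomized stopping time $\mathsf T$. Let $\oE:=\sup_{\mathbb P\in\PL}\mathbb E^{\mathbb P}$. We use two standard facts \cite{RR,NvH,NN}.
\begin{itemize}
\item[(P1)] $\PL$ is compact, $\oE\|B\|_h^p\le C_ph^{p/2}$ and $\oE[q\cdot B_h]\le L|q|h$.
\item[(P2)] For $\Phi\in C_b(\O_h)$, the function $\oE_s[\Phi](x):=\oE[\Phi(x\otimes_sB)]$ is continuous in $(s,x)$. It is a supermartingale under every $\mathbb P\in\PL$, and $\oE[\oE_s\Phi]=\oE\Phi$.
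\end{itemize}

\paragraph{Generators.}
Let $\overline G(\beta,\gamma):=\sup\{b\cdot\beta+\frac12\mathrm{tr}(S\gamma)\colon|b|\le L,\ 0\le S\le LI\}$. A function $F(\beta,\gamma)$ is \emph{admissible} if $F(0,0)=0$ and $F(\beta,\gamma)-F(\beta',\gamma')\le\overline G(\beta-\beta',\gamma-\gamma')$. It is then Lipschitz, and nondecreasing in $\gamma$. Write $X\lhd_aY$ if $Xp\cdot p-Yp'\cdot p'\le a|p-p'|^2$ for all $p,p'\in\R^m$. We denote by $\mathsf d(F,F')$ the least $\rho\in[0,\infty]$ such that
$$F(\beta,X)-F'(\beta,Y)\le|\beta|\rho+a\rho^2\quad\mbox{whenever }X\lhd_aY,\ a>0,$$
and such that the same holds with $F,F'$ exchanged.

\paragraph{Viscosity solutions.}
We use the definition of \cite{RR}. Let $\ch_\delta:=\inf\{s\colon s+\|B\|_s\ge\delta\}$. A triple $(\alpha,\beta,\gamma)$ belongs to $\underline{\mathcal J}u(\theta)$ if $u(\theta)=\oE[(u^\theta-\f^{\alpha,\beta,\gamma})(\mathsf T\wedge\ch_\delta,B)]$ for some $\delta\in(0,1-t]$. A bounded u.s.c.\ function $u$ is a \emph{subsolution} of \eqref{PPDE} if $\alpha+G(\theta,\beta,\gamma)\ge0$ for all such triples. A function $v$ is a \emph{supersolution} if $-v$ is a subsolution for the generator $-G(\theta,-\beta,-\gamma)$. A \emph{solution} is both.

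\begin{lemma}\label{lem:OS}
Let $u$ be bounded and u.s.c., and let $\tau:=\ch_\delta\wedge r$ with $r\le1-t$. If $u(\theta)>\oE[(u^\theta-\f^{\alpha,\beta,\gamma})(\tau,B)]$, then $(\alpha,\beta+\gamma x_s,\gamma)\in\underline{\mathcal J}u(t+s,\o\otimes_tx)$ for some $(s,x)$ with $s<\tau(x)$.
\end{lemma}
\begin{proof}
This is the argument of \cite[Lemma 6.7]{RR}. Let $f$ be u.s.c.\ and bounded above. By \cite[Propositions 4.1 and 4.3]{RR}, $\oE[f(\mathsf T,B)]$ is attained by some $\mathbb P^*$, and immediate stopping is $\mathbb P^*$-a.s.\ optimal for the problem restarted at $(\mathsf T,B)$. Take $f(s,x):=(u^\theta-\f^{\alpha,\beta,\gamma})(s\wedge\tau(x),x)$. The hypothesis forces $\mathbb P^*[\mathsf T<\tau]>0$, and almost every point of this event has the required property.
\end{proof}

\section{Definition of stable nonlinear expectation}\label{sec:def}

A \emph{functional} on $\O_h$ is a monotone map $\A\colon\Lip_b(\O_h)\to\R$ that commutes with the addition of constants. It is a \emph{law} if $\A0=0$ and
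\begin{equation}\label{dom}
\A\f-\A\psi\le\oE[\f-\psi].
\end{equation}
By (P1), a law extends uniquely, preserving \eqref{dom}, to continuous functions of quadratic growth. The product of two functionals is $(\A\otimes\B)\f:=\A[x\mapsto\B[\f(x\otimes\cdot)]]$. By (P2), a product of laws is a law.

For a cost $c\colon\O_h\to\R$, write $\f\ominus\psi\le c$ if $\f(x)-\psi(y)\le c(x-y)$ for all $x,y$, and set
$$D_c(\A,\B):=\sup\{\A\f-\B\psi\colon\ \f,\psi\in\Lip_b,\ \f\ominus\psi\le c\},\qquad c_{q,a}(z):=q\cdot\bar z+a\|z\|^2 .$$
Let $\W(\A,\B)$ be the least $\rho$ such that
\begin{equation}\label{W}
D_{c_{q,a}}(\A,\B)\vee D_{c_{q,a}}(\B,\A)\le|q|\sqrt h\,\rho+a\rho^2\qquad\forall q\in\R^m,\ a>0 .
\end{equation}
For linear laws, Kantorovich duality shows that $\W$ is the maximum of the $2$-Wasserstein distance and of $h^{-1/2}$ times the distance between the mean endpoints.

\begin{definition}\label{def}
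Let $\lambda$ be nondecreasing on $(0,1]$ with $\lambda(h)\ge\sqrt h$. A \emph{$\lambda$-Lipschitz nonlinear expectation} is a family $\E$ of laws $\E_I^\o$ on $\O_h$, indexed by $\o\in\O$ and $I=[t,t+h]\subset[0,1]$, such that
\begin{align}
\W(\E_I^\o,\E_I^{\o'})&\le\lambda(h)\|\o-\o'\|_t,\label{stab}\\
\E^\o_{I\cup I'}\f&=\E_I^\o\big[x\mapsto\E_{I'}^{\o\otimes_tx}[\f(x\otimes\cdot)]\big]\quad\mbox{if $I'$ starts at }t+h.\label{cons}
\end{align}
It is \emph{stable} if moreover $\Lambda(h):=\lambda(h)+\int_0^h\lambda(r)\,dr/r<\infty$.
\end{definition}

Thus $\E_I^\o$ is the law of the increments on $I$ given the past $\o$. The conditional expectation is $\E_t[\xi](\o):=\E^\o_{[t,1]}[\xi(\o\otimes_t\cdot)]$, and \eqref{cons} is the tower property. The inner function in \eqref{cons} is Lipschitz by Lemma~\ref{lem:basic}(ii) below. By approximation, \eqref{cons} extends to $\f\in C_b$ and to $\f^{\beta,\gamma}$. The family $\check\E_I^\o\f:=-\E_I^\o[-\f]$ is $\lambda$-Lipschitz as well. Unless otherwise stated, constants $C$ depend only on $m$, $L$ and $\lambda$. We put $\lambda_n:=\lambda(2^{-n})$, so that stability means $\sum\lambda_n<\infty$.

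\begin{lemma}\label{lem:basic}
\emph{(i)} If $c(z+z')\le c_1(z)+c_2(z')$ and $c_2$ is bounded below, then $D_c(\A,\B')\le D_{c_1}(\A,\B)+D_{c_2}(\B,\B')$. In particular, $\W$ satisfies the triangle inequality.

\emph{(ii)} $|\A\f-\B\f|\le\Lip(\f)\,\W(\A,\B)$.

\emph{(iii)} For laws, the bound \eqref{W} also applies to pairs $\f,\psi$ of quadratic polynomials of the endpoint. Moreover $|\A\f^{\beta,\gamma}-\B\f^{\beta,\gamma}|\le C_{\beta,\gamma}\sqrt h\,\W(\A,\B)$.
\end{lemma}
\begin{proof}
(i) If $\f\ominus\psi\le c$, the function $\chi(y):=\inf_z[\psi(y-z)+c_2(z)]$ is in $\Lip_b$, and $\f\ominus\chi\le c_1$, $\chi\ominus\psi\le c_2$. For $\W$, use $\|z+z'\|^2\le\|z\|^2/\tau+\|z'\|^2/(1-\tau)$ with $\tau=\rho/(\rho+\rho')$.

(ii) We have $\f\ominus\f\le c_{0,a}+\Lip(\f)^2/4a$. Optimize in $a$.

(iii) Let $\f\ominus\psi\le c_{q,a}$ and $a'>a$. Let $\psi_N$ be $\psi$ composed with the projection of $\R^m$ on the ball of radius $N$, and let $\f_N(p):=\inf_z[\psi_N(p-z)+q\cdot z+a'|z|^2]$. We have $\psi_N(p)\ge-C-C|p|-a|p|^2$ uniformly in $N$. Hence $\f_N(p)\ge-C(1+|p|^2)$, and $\f_N\ge\f$ on any given ball for large $N$. Apply \eqref{W} to $\f_N,\psi_N$, and let $N\to\infty$, then $a'\downarrow a$.

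Let now $\rho:=\W(\A,\B)$. Since $|\A\f^{\beta,\gamma}|\le Ch$ for every law, we may assume $0<\e:=\rho/\sqrt h\le1$. The claim follows from $\f^{\beta,\gamma}\ominus\f^{\beta,\gamma+\e I}\le c_{\beta,C/\e}$ and \eqref{dom}.
\end{proof}

\section{Sewing}\label{sec:sew}

Let $e$ range over the $2m$ signed coordinate vectors. For a path $z$ of any length, define
$$d_e(z):=\max_s e\cdot z_s-e\cdot\bar z,\qquad \U(z):=|\bar z|^2+\sum_ed_e(z)^2 .$$
Then $C^{-1}\|z\|^2\le\U(z)\le C\|z\|^2$ and $\U(z\otimes0)=\U(z)$. Let $\C(a)$ be the class of costs
$$c(z)=\int\U(y_r\otimes z)\,\nu(dr),$$
where $\nu$ is a positive measure of mass at most $a$, and $(y_r)$ is a bounded measurable family of paths of arbitrary lengths. This class contains $a\U$. If it contains $c$, it contains $c(y\otimes\cdot)$ for every $y$.

\begin{lemma}\label{lem:gauge}
For $c\in\C(a)$ there is $q_c\in\R^m$ such that $|q_c|^2\le Ca\,c(0)$ and
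$$c(z+z')\le c(z)+q_c\cdot\bar z'+Ca\big(\|z\|\,\|z'\|+\|z'\|^2\big)\qquad\forall z,z'\in\O_h .$$
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality it suffices to treat $c=\U(y\otimes\cdot)$. Take $q_c:=2\bar y-2\sum_ed_e(y)e$. The term $|\bar y+\bar z|^2$ is clear. Fix $e$, and let $d:=d_e(y)$ and $r:=\|z\|+\|z'\|$. We have $d_e(y\otimes z)=\max(d,\max_se\cdot z_s)-e\cdot\bar z$. If $d\ge r$, this equals $d-e\cdot\bar z$, and likewise for $z+z'$, so we expand the square. If $d<r$, the numbers $d_e(y\otimes z)$ and $d_e(y\otimes(z+z'))$ lie in $[0,2r]$ and differ by at most $2\|z'\|$. Their squares differ by at most $8r\|z'\|$, while $|2d\,e\cdot\bar z'|\le2r\|z'\|$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\A,\B,\B'$ be functionals on $\O_h$ with $\W(\B,\B')\le\rho$. For $c\in\C(a)$, $q\in\R^m$ and $0<\eta\le\lambda(1)$,
\begin{align}
D_{c+c_{q,0}}(\B,\B')&\le(1+h)c(0)+|q|\sqrt h\,\rho+Ca\rho^2,\label{one}\\
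D_c(\A,\B')&\le D_{c+a\eta\U}(\A,\B)+\eta h\,c(0)+Ca\rho^2/\eta .\label{pert}
\end{align}
If $\A_k,\B_k$ are finitely many functionals on $\O_{h_k}$ with $\sum h_k\le1$, then
\begin{equation}\label{tens}
\W\big(\textstyle\bigotimes_k\A_k,\bigotimes_k\B_k\big)^2\le C\sum_k\W(\A_k,\B_k)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Note that $|q_c|\sqrt h\,\rho\le\eta h\,c(0)+Ca\rho^2/\eta$. Lemma~\ref{lem:gauge} with $z=0$ then gives \eqref{one}. It also gives $c(z+z')\le(c+a\eta\U)(z)+c_{q_c,Ca/\eta}(z')$, and \eqref{pert} follows from Lemma~\ref{lem:basic}(i).

For \eqref{tens}, let $\rho_k:=\W(\A_k,\B_k)$. Start from $\f\ominus\psi\le c_{q,a}\le c_{q,0}+Ca\U$ and integrate the factors from the last to the first. By \eqref{one}, step $k$ multiplies the coefficient of $\U$ by $1+h_k$ and adds the constant $|q|\sqrt{h_k}\rho_k+Ca\rho_k^2$. Sum over $k$ and use the Cauchy--Schwarz inequality.
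\end{proof}

Fix $J=[t_0,1]$. Its subintervals \emph{of generation $n$} are obtained by cutting it into $2^n$ equal parts. A family of functionals $\cS_I^\o$, indexed by the intervals of generation at most $N$, is \emph{subconsistent} if the following holds. Whenever $I$ starts at $t$ and has halves $I_1,I_2$, and $\chi\in\Lip_b$ satisfies $\chi(x)\ge\cS_{I_2}^{\o\otimes_tx}[\f(x\otimes\cdot)]$ for all $x$, we have $\cS_I^\o\f\le\cS_{I_1}^\o\chi$. No regularity in $\o$ is required of $\cS$.

\begin{proposition}\label{prop:sew}
Let $\E$ be stable. There is a constant $A$, independent of $N$, with the following property. Let $\cS$ be subconsistent, let $a,\e>0$, and suppose that
\begin{equation}\label{local}
D_c(\cS_I^\o,\E_I^\o)\le e^{|I|}c(0)+\e|I|
\end{equation}
for all $I$ of generation $N$, all $\o$ and all $c\in\C(Aa)$. Then $\cS_J^\o\f\le\E_J^\o\f+\e+C\,\Lip(\f)^2/a$.
\end{proposition}
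\begin{proof}
Set $k_N:=1$, $k_{n-1}:=k_n+\lambda_n$, $a_N:=Aa$ and $a_{n-1}:=a_n/(1+C_1\lambda_n)$. Here $C_1\ge1$ is chosen below and $A:=\prod_{n\ge1}(1+C_1\lambda_n)$. By stability, $A$ is finite and $k_n\le C$. We prove by backward induction that
\begin{equation}\label{Hn}
D_c(\cS_I^\o,\E_I^\o)\le e^{k_n|I|}c(0)+\e|I|\quad\mbox{for $I$ of generation $n$, all $\o$, and }c\in\C(a_n).
\end{equation}
Assume \eqref{Hn}. Let $I$ have generation $n-1$, start at $t$, and have halves $I_1,I_2$ of length $h$. Let $c\in\C(a_{n-1})$ and $\f\ominus\psi\le c$, and put $\tilde\psi(y):=\E_{I_2}^{\o\otimes_ty}[\psi(y\otimes\cdot)]$. Fix $x,y\in\O_h$ and apply \eqref{pert} to the cost $c((x-y)\otimes\cdot)$, with
$$\A=\cS_{I_2}^{\o\otimes_tx},\quad\B=\E_{I_2}^{\o\otimes_tx},\quad\B'=\E_{I_2}^{\o\otimes_ty},\quad\rho=\lambda_n\|x-y\|,\quad\eta=\lambda_n .$$
Together with \eqref{Hn} on $I_2$, this yields
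$$\cS_{I_2}^{\o\otimes_tx}[\f(x\otimes\cdot)]-\tilde\psi(y)\le\tilde c(x-y)+\e h,\qquad\tilde c:=(e^{k_nh}+\lambda_nh)\,c+Ca_{n-1}\lambda_n\U .$$
Since $h\le\lambda_n$, we have $\tilde c\in\C(a_n)$ if $C_1$ is large enough. Use subconsistency with $\chi(x):=\inf_z[\tilde\psi(x-z)+\tilde c(z)]+\e h$, then \eqref{cons}, then \eqref{Hn} on $I_1$. As $\U(0)=0$, we get
$$\cS_I^\o\f-\E_I^\o\psi\le\cS^\o_{I_1}\chi-\E^\o_{I_1}\tilde\psi\le e^{k_nh}\tilde c(0)+2\e h\le e^{2k_{n-1}h}c(0)+2\e h .$$
This closes the induction. Since $a_0\ge a$, we obtain $D_{a\U}(\cS_J^\o,\E_J^\o)\le\e$. Finally, $\f\ominus\f\le a\U+C\,\Lip(\f)^2/a$.
\end{proof}

\section{Representation}\label{sec:rep}

We first describe the expectations with independent increments. The proof is given in the Appendix.

\begin{proposition}\label{prop:N}
Let $F_s(\beta,\gamma)$ be Borel in $s\in[t,1]$ and admissible for each $s$. There is a unique family of laws $\N_J[F]$, $J\subset[t,1]$, such that $\N_{J\cup J'}=\N_J\otimes\N_{J'}$ for consecutive intervals and
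\begin{equation}\label{Nquad}
\Big|\N_J\f^{\beta,\gamma}-\int_JF_s(\beta,\gamma)\,ds\Big|\le C_{\beta,\gamma}|J|^{3/2}.
\end{equation}
If $\mathsf d(F_s,F'_s)\le\rho_s$, then $\W(\N_J[F],\N_J[F'])^2\le C\int_J\rho_s^2\,ds$.
\end{proposition}

The family $\N[F]$ is the solution operator of $-\partial_sU-F_s(DU,D^2U)=0$. Given a generator $G$ and an interval $I$ starting at $t$, the \emph{frozen law} is
$$\N_I^\o:=\N_I\big[s\mapsto G(s,\o_{t\wedge\cdot},\cdot,\cdot)\big].$$
The \emph{Euler scheme} of $G$ on a partition composes the frozen laws of its intervals as in \eqref{cons}.

\begin{theorem}\label{thm:rep}
Let $\E$ be a stable nonlinear expectation, and define its generator by
\begin{equation}\label{G}
G(t,\o,\beta,\gamma):=\limsup_{h\downarrow0}\frac1h\,\E^\o_{[t,t+h]}\f^{\beta,\gamma}.
\end{equation}
Then $G$ is Borel, non-anticipative and admissible, and the following hold.

\emph{(i)} For every $\mathbb P\in\PL$ and $dt\otimes\mathbb P$-a.e.\ $(t,\o)$, \eqref{G} is a limit for all $(\beta,\gamma)$.

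\emph{(ii)} For every $\o$ and every $I=[t,t+h]$, we have $\W(\E_I^\o,\N_I^\o)\le C\sqrt h\,\Lambda(h)$ and
\begin{equation}\label{exp}
\Big|\E_I^\o\f^{\beta,\gamma}-\int_IG(s,\o_{t\wedge\cdot},\beta,\gamma)\,ds\Big|\le C_{\beta,\gamma}\,h\,\Lambda(h).
\end{equation}

\emph{(iii)} The Euler scheme $\E_t^N$ of $G$ with $2^N$ equal steps on $[t,1]$ satisfies
$$|\E_t[\xi]-\E_t^N[\xi]|\le C\,\Lip(\xi)\,\Lambda(2^{-N})\qquad\forall\xi\in\Lip_b(\O).$$
In particular, two stable nonlinear expectations with the same generator coincide.
\end{theorem}
\begin{proof}
\step1 Fix $(\beta,\gamma)$, and write $\f:=\f^{\beta,\gamma}$ and $g_I(\o):=\E_I^\o\f$. Constants in estimates involving $\f$ may depend on $(\beta,\gamma)$. By \eqref{dom}, $|g_I|\le C|I|$. Split $I=[t,t+h]$ at any point into $I_1,I_2$. We have $\f(x\otimes y)=\f(x)+\f(y)+\gamma\bar x\cdot\bar y$. Hence \eqref{dom}, \eqref{stab} and Lemma~\ref{lem:basic}(iii) give
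$$\big|\E_{I_2}^{\o\otimes_tx}[\f(x\otimes\cdot)]-\f(x)-g_{I_2}(\o)\big|\le C\sqrt h\,\lambda(h)\big(\|x\|+\osc_{I_1}\o\big).$$
Applying $\E_{I_1}^\o$, we find
\begin{equation}\label{add}
|g_I-g_{I_1}-g_{I_2}|(\o)\le C\sqrt h\,\lambda(h)\big(|I_1|^{1/2}+\osc_{I_1}\o\big).
\end{equation}
By \eqref{add}, \eqref{dom} and \eqref{stab}, $g_{[t,t+h]}(\o)$ is continuous in $(t,h,\o)$, so $G$ is Borel. It is non-anticipative by \eqref{stab}. It is admissible by \eqref{dom}, because $\oE\f^{\beta,\gamma}=h\overline G(\beta,\gamma)+O(h^{3/2})$ on $\O_h$.

\step2 In this step and the next, $K$ ranges over the dyadic intervals of $[0,1]$ of length $2^{-n}$. Fix $\o$. Let $r_n:=\lambda_n(1+2^{n/2}\osc_K\o)$ on $K$, and $R_n:=\sum_{k\ge n}r_k$. Let $O\subset(0,1)$ be the open set of points near which $R_0$ is integrable. For a compact interval $J\subset O$, let $\mu_n(J):=\sum_Kg_{J\cap K}(\o)$.

By \eqref{add}, splitting $J\cap K$ in two changes this sum by at most $C\int_Kr_n$. Hence $\mu_n(J)$ converges to a limit $\mu(J)$. The function $\mu$ is additive, since inserting a point changes $\mu_n$ by $O(2^{-n})$. As $|\mu(J)|\le C|J|$, it has a bounded density $f$.

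Let $J=[s,s+h]$ with $2^{-n-1}<h\le2^{-n}$. Then $J$ is covered by two intervals $K$, and summing the splitting errors gives
$$|g_J(\o)-\mu(J)|\le C\int_{s-2h}^{s+3h}R_n .$$
Almost every $s\in O$ is a Lebesgue point of $f$ and of all the $R_n$, and satisfies $R_n(s)\downarrow0$. At such a point, $g_J(\o)/h\to f(s)$. So \eqref{G} is a limit a.e.\ on $O$, and $\mu(J)=\int_JG(s,\o,\beta,\gamma)\,ds$. The quotients in \eqref{G} are uniformly Lipschitz in $(\beta,\gamma)$, so one null set serves for all $(\beta,\gamma)$. By (P1), $\oE\int_0^1R_0\le C\sum\lambda_n<\infty$. This proves (i).

\step3 Assume now $\o=\o_{t\wedge\cdot}$, so that $O\supset(t,1)$. Let $I\subset[t,1]$ start at $t'$ and be split into $I_1,I_2$. If $\psi_1\ominus\psi_2\le c_{q,a}$, then \eqref{stab} gives
$$\E_{I_2}^{\o\otimes_{t'}x}[\psi_1(x\otimes\cdot)]-\E_{I_2}^{\o}[\psi_2(x\otimes\cdot)]\le|q|\,|I|^{1/2}\lambda(|I|)\|x\|+a\lambda(|I|)^2\|x\|^2,$$
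and the same with the two laws exchanged. Applying $\E_{I_1}^\o$ and \eqref{dom}, we get
\begin{equation}\label{split}
\W(\E_I^\o,\E_{I_1}^\o\otimes\E_{I_2}^\o)\le C|I|^{1/2}\lambda(|I|).
\end{equation}
For $J\subset[t,1]$ of length $h$, let $\F_J^n:=\bigotimes_K\E^\o_{J\cap K}$, so that $\F^0_J=\E_J^\o$. By \eqref{tens} and \eqref{split},
$$\W(\F_J^n,\F_J^{n+1})\le C\sqrt h\,\lambda(h\wedge2^{-n}).$$
Among the $n$ with $2^{-n-1}\ge h$, at most one gives a nonzero distance. Therefore $\F_J^n$ converges to a law $\F_J$ with $\W(\E_J^\o,\F_J)\le C\sqrt h\,\Lambda(h)$. Inserting one more point changes $\F^n_J$ by $O(2^{-n/2})$, so $\F_{J\cup J'}=\F_J\otimes\F_{J'}$.

Let $\Delta_k$ be the increment of the path on the $k$-th piece $J\cap K$. Then $\f=\sum_k\f(\Delta_k)+Q$ with $Q:=\sum_{j<k}\gamma\Delta_j\cdot\Delta_k$. Conditioning on the past of each piece gives
\begin{equation}\label{cross}
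\oE[\pm Q]\le Ch^{3/2}.
\end{equation}
Hence $|\F_J^n\f-\mu_n(J)|\le Ch^{3/2}$. By Step 2 and the bound $|g_I|\le C|I|$, $\mu_n(J)\to\int_JG(s,\o,\beta,\gamma)\,ds$. So $\F$ satisfies \eqref{Nquad}, and Proposition~\ref{prop:N} identifies it with $\N[G(\cdot,\o)]$. Together with Lemma~\ref{lem:basic}(iii), this proves (ii).

\step4 By Step 3, $\o\mapsto\N_I^\o\psi$ is a uniform limit of Lipschitz functions for $\psi\in\Lip_b$. So the Euler scheme is well defined on $C_b$, and it forms a subconsistent family. By (ii) and \eqref{one}, it satisfies \eqref{local} with $\e=Ca\Lambda(2^{-N})^2$. Proposition~\ref{prop:sew}, optimized in $a$, gives $\E_t^N[\xi]\le\E_t[\xi]+C\,\Lip(\xi)\Lambda(2^{-N})$. The same argument, applied to $\check\E$ and the laws $-\N_I^\o[-\,\cdot\,]$, gives the other inequality.
\end{proof}

\section{Comparison result for semicontinuous solutions}\label{sec:comp}

\begin{theorem}\label{thm:comp}
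Let $G$ be the generator of a stable nonlinear expectation $\E$. Assume that $G(\cdot,\beta,\gamma)$ is uniformly continuous for each $(\beta,\gamma)$. If $u$ is a subsolution and $v$ a supersolution of \eqref{PPDE} with $u(1,\cdot)\le v(1,\cdot)$, then $u\le v$. For every $\xi\in C_b(\O)$, the function $\E_t[\xi](\o)$ is the unique solution with terminal value $\xi$.
\end{theorem}

The equation is used only on very short intervals, where its coefficients are almost constant. Let $F_1,F_2$ be continuous on $\R^m\times\mathbb S^m$. A \emph{barrier} for $(F_1,F_2)$ on $[s_0,s_1]$ is a function $\chi(s,p)=k(s)+q(s)\cdot p+a(s)|p|^2$, with $C^1$ coefficients and $a>0$, such that
\begin{equation}\label{barrier}
\partial_s\chi+F_1(D\chi,X)-F_2(D\chi,Y)\le0\quad\mbox{whenever }X\lhd_{6a(s)}Y,\ \ |X|,|Y|\le6a(s).
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:markov}
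Let $u$ be a subsolution for the generator $F_1$, let $v$ be a supersolution for $F_2$, and let $\chi$ be a barrier. Let $x,y\in\O_{s_0}$. If $u(s_1,x\otimes x')-v(s_1,y\otimes y')\le\chi(s_1,\bar x'-\bar y')$ for all $x',y'\in\O_{s_1-s_0}$, then $u(s_0,x)-v(s_0,y)\le\chi(s_0,0)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:comp}}]
\step1 We show that $V(t,\o):=\E_t[\xi](\o)$ is a solution. For Lipschitz $\xi$, it is Lipschitz in $\o$ by \eqref{stab}, and $|V(t,\o)-V(t+h,\o_{t\wedge\cdot})|\le C\,\Lip(\xi)\sqrt h$ by \eqref{cons}. For $\xi\in C_b$ it is continuous by approximation and (P1). By \eqref{exp}, \eqref{G} is a limit at every point.

Let $(\alpha,\beta,\gamma)\in\underline{\mathcal J}V(\theta)$ and $I=[t,t+h]$. Take $\mathsf T\equiv h$ and note that $\mathbb P[\ch_\delta<h]=O(h^4)$ uniformly on $\PL$. By \eqref{dom},
$$V(\theta)\ge\oE[(V^\theta-\f^{\alpha,\beta,\gamma})(h,B)]-o(h)\ge\E_I^\o[V^\theta(h,\cdot)]-\alpha h-\E_I^\o\f^{\beta,\gamma}-o(h).$$
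The first term on the right is $V(\theta)$, so $\alpha+G(\theta,\beta,\gamma)\ge0$. Applying this to $\check\E$ gives the supersolution property.

\step2 Let $u$ be a subsolution. The functionals
$$\cS_I^\o\f:=u(t,\o)+\inf_x\big[\f(x)-u(t+h,\o\otimes_tx)\big],\qquad I=[t,t+h],$$
are subconsistent. We claim that, for all $a,\e>0$, they satisfy \eqref{local} for every $c\in\C(a)$ and every $\o$, as soon as $h$ is small enough.

Let $\f\ominus\psi\le c$. Adding one constant to both functions, we may assume that the infimum above is $0$. Shift $(t,\o)$ to the origin, and let $V$ be the solution of Step 1 on $[0,h]$ with terminal value $\psi$. We have $u(h,\cdot)\le\f$, and we must show that
\begin{equation}\label{goal}
u(0,0)-V(0,0)\le e^hc(0)+\e h .
\end{equation}
Let $\bar a:=Cea$, with $C$ from Lemma~\ref{lem:gauge}. Let $R:=6e\bar a$ and $\e':=\min(\e/4,1/(8e\bar a))$. Let $F:=G(t,\o,\cdot,\cdot)$. The functions $G(\theta,\cdot,\cdot)$ are uniformly Lipschitz, and $G$ is uniformly continuous in $\theta$. So there is $C_2$, depending only on $G,\e',R$, such that the shifted generator satisfies
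$$|G(s,x,\beta,\gamma)-F(\beta,\gamma)|\le H(\beta,\gamma)+C_2\big(h+\|x\|_s^2\wedge1\big),\qquad H:=\e'(1+|\beta|^2)+C(|\gamma|-R)^+ .$$
Indeed, the Lipschitz property reduces this to $|\gamma|\le R$. Then large $|\beta|$ is covered by the linear growth of $G$, and bounded $|\beta|$ by uniform continuity.

Let $\pi$ be the linear interpolation on a grid of $[0,h]$. Define
\begin{gather*}
w_1:=\oE_s\big[|\f-\f\circ\pi|+|\psi-\psi\circ\pi|\big],\qquad w_2:=C_2\big(h+\oE_s[\|\cdot\|^2\wedge1]\big),\\
u':=u-w_1-(h-s)w_2,\qquad v':=V+w_1+(h-s)w_2 .
\end{gather*}
By (P2), $w_1$ and $w_2$ are continuous supermartingales. So if $(\alpha,\beta,\gamma)\in\underline{\mathcal J}u'(s,x)$, optional stopping shows that $(\alpha-w_2(s,x)+\nu,\beta,\gamma)\in\underline{\mathcal J}u(s,x)$ for every $\nu>0$. As $w_2\ge C_2(h+\|x\|_s^2\wedge1)$, $u'$ is a subsolution for $F_1:=F+H$. Likewise, $v'$ is a supersolution for $F_2:=F-H$.

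We show by backward induction that, at each grid time $s$ and for all $x,y\in\O_s$,
\begin{equation}\label{grid}
u'(s,x)-v'(s,y)\le e^{h-s}c(\pi x-\pi y)+2\e'(h-s).
\end{equation}
At $s=h$, the left side is at most $\f(\pi x)-\psi(\pi y)$, so \eqref{grid} holds. Let $s_0<s_1$ be consecutive grid times, and fix $x,y\in\O_{s_0}$. The cost $c':=e^{h-s_1}c((\pi x-\pi y)\otimes\cdot)$ is in $\C(ea)$. By Lemma~\ref{lem:gauge}, its value on the linear path with endpoint $p$ is at most $P(p):=c'(0)+q_{c'}\cdot p+\bar a|p|^2$. In particular $P\ge0$, hence $|DP|^2\le4\bar aP$. The matrices in \eqref{barrier} satisfy $X\le Y$. By the choice of $R$ and $\e'$, the function $e^{s_1-s}P(p)+2\e'(h-s)$ is therefore a barrier for $(F_1,F_2)$. Lemma~\ref{lem:markov} carries \eqref{grid} from $s_1$ to $s_0$.

At $s=0$ we obtain
$$u(0,0)-V(0,0)\le e^hc(0)+2\e'h+2w_1(0,0)+CC_2h^2 .$$
By (P1), $w_1(0,0)\to0$ as the grid is refined. This proves \eqref{goal} when $CC_2h\le\e/2$, a condition that does not involve $\o,c,\f,\psi$.

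\step3 Suppose that $u(1,\cdot)\le\xi\in\Lip_b$. By Step 2, used with $Aa$ in place of $a$, and by Proposition~\ref{prop:sew},
$$u(t,\o)\le\cS^\o_{[t,1]}[\xi(\o\otimes_t\cdot)]\le\E_t[\xi](\o)+\e+C\,\Lip(\xi)^2/a$$
for all $a,\e>0$. Thus $u\le\E_t[\xi]$. If $\xi$ is only in $C_b$, take uniformly bounded Lipschitz $\xi_n\to\xi$, uniformly on compact sets. Then $u-\oE_t|\xi-\xi_n|$ is a subsolution with terminal value at most $\xi_n$, and again $u\le\E_t[\xi]$ in the limit. Using $\check\E$, we see that $v\ge\E_t[\xi]$ if $v(1,\cdot)\ge\xi$. Finally, Hahn's insertion theorem provides $\xi\in C_b$ between the u.s.c.\ function $u(1,\cdot)$ and the l.s.c.\ function $v(1,\cdot)$.
\end{proof}

\begin{corollary}
Consider a martingale problem whose drift and diffusion matrix are bounded by $L$ and uniformly continuous in $(t,\o)$. Suppose that some family of solutions, one for each initial condition $(t,\o)$, defines a stable expectation $\E$. Then there are no other solutions.
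\end{corollary}
\begin{proof}
The generator of $\E$ is the linear operator of the problem. For $\xi\in C_b$, let $u(\theta)$ be the maximum of $\mathbb E^{\mathbb P}\xi$ over the solutions started at $\theta$. The solutions are tight, and are preserved by weak limits and by conditioning. So $u$ is u.s.c., and $u(\theta)\le\mathbb E^{\mathbb P}[u^\theta(h,B)]$ for a maximizer $\mathbb P$. The computation of Step 1 shows that $u$ is a subsolution. Hence $u\le\E_t[\xi]$. Apply this to $\pm\xi$.
\end{proof}

\section{Existence of stable nonlinear expectations}\label{sec:gen}

For $\kappa\in[0,\frac12)$, let $[z]_{\kappa,t}:=\sup_{r<t}|z_t-z_r|/(t-r)^\kappa\in[0,\infty]$. Note that $[z]_{0,t}$ is equivalent to $\|z\|_t$.

\begin{theorem}\label{thm:gen}
Let $G$ be Borel, non-anticipative and admissible. Assume that
\begin{equation}\label{struct}
\mathsf d\big(G(t,\o,\cdot,\cdot),G(t,\o',\cdot,\cdot)\big)\le K_0\,[\o-\o']_{\kappa,t}.
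\end{equation}
Then there is a unique stable nonlinear expectation satisfying \eqref{exp} with this $G$, and one can take $\lambda(h)=Ch^{1/2-\kappa}$. Conversely, the generator of every $C\sqrt h$-Lipschitz nonlinear expectation satisfies \eqref{struct} with $\kappa=0$.
\end{theorem}
\begin{proof}
If $X\lhd_aY$, then $\f^{\beta,X}\ominus\f^{\beta,Y}\le c_{\beta,a/2}$. The converse thus follows from Lemma~\ref{lem:basic}(iii) and \eqref{G}. Uniqueness follows from Theorem~\ref{thm:rep}(iii), because \eqref{exp} determines the generator at $(s,\o_{t\wedge\cdot})$ for a.e.\ $s>t$.

We prove existence. Constants now depend on $m,L,K_0,\kappa$. For $J=[t,t+h]$, let $\E_J^{n,\o}$ be the Euler scheme on the partition of $J$ by the dyadic points of mesh $2^{-n}$. By \eqref{struct} and Proposition~\ref{prop:N}, each of its steps preserves $\Lip_b$.

\step1 We claim that $\W(\E_J^{n,\o},\E_J^{n,\o'})\le C\rho_0$, where $\rho_0:=h^{1/2-\kappa}\delta$ and $\delta:=\|\o-\o'\|_t$. Measure time from $t$. Let $z$ be the difference of the two continuations, extended by $0$ to $[-1,0]$. Let $z^{r,s}$ be the path of its increments on $[r,s]$. Put $\kappa':=\kappa\vee\frac14$ and
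$$w(v):=(v^{-2\kappa'}-\ell^{-2\kappa'})^++\ell,\qquad\bar w:=\int_0^2w .$$
Given a constant $C_*$, take $\ell$ so small that $C_*\bar w\le2\kappa'$. Then take $M$ so large that
\begin{equation}\label{w}
|w'(v)|+(M-1)w(v)\ge C_*\bar w\,v^{-1-2\kappa'}\quad\mbox{for a.e.\ }v\in(0,2].
\end{equation}
We propagate backwards the costs
$$c_s(z):=q\cdot z_s+ae^{M(h-s)}\int_{-1}^s\U(z^{r,s})\,w(s-r)\,dr .$$
Consider a step $[s,s']$ of length $\tau$, with $z$ given on $[0,s]$. At a time $u\in(s,s']$, the difference of the two frozen paths has seminorm at most $2\delta u^{-\kappa}+[z_{s\wedge\cdot}]_{\kappa',u}$. We have $|z_s-z_{r_0}|^2\le C\U(z^{r,s})$ for $r\le r_0\le s$. Average this over $r\in[2r_0-u,r_0]$. Proposition~\ref{prop:N} then shows that the distance $\rho$ between the two frozen laws satisfies
$$\rho^2\le C\int_s^{s'}\Big(\delta^2u^{-2\kappa}+\int_{-1}^s\U(z^{r,s})(u-r)^{-1-2\kappa'}dr\Big)du .$$
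Let $a':=ae^{M(h-s')}$ and $Y:=\int_{-1}^s\U(z^{r,s})w(s'-r)\,dr$. Bound the terms with $r>s$ by $C\U(z')$, where $z'$ is the next piece of $z$. This gives $c_{s'}(z\otimes z')\le q\cdot z_s+q\cdot\bar z'+c'(z')$, with $c'\in\C(Ca'\bar w)$ and $c'(0)=a'Y$. By \eqref{one} and Young's inequality, the step turns the cost $c_{s'}$ into at most
$$q\cdot z_s+(1+\tau)a'Y+Ca'\bar w\rho^2+|q|^2\tau/(a\bar w).$$
The constants so far do not depend on $\ell$ and $M$, and they fix $C_*$. Since $w$ is nonincreasing,
$$e^{M\tau}w(s-r)-(1+\tau)w(s'-r)\ge\int_s^{s'}\big(|w'|+(M-1)w\big)(u-r)\,du .$$
By \eqref{w}, the new cost is therefore at most $c_s(z)+Ca\delta^2\int_s^{s'}u^{-2\kappa}du+C|q|^2\tau/a$.

We have $c_h\ge c_{q,a/C}$ and $c_0=0$. Summing over the steps and renaming $a$, we get
$$D_{c_{q,a}}(\E_J^{n,\o},\E_J^{n,\o'})\le Ca\rho_0^2+C|q|^2h/a .$$
The left side increases with $a$, so we may replace $a$ by $a+|q|\sqrt h/\rho_0$ on the right. This proves the claim.

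\step2 Let $\E_J^\o\f$ be the limit of $\E_J^{n,\o}\f$ along a fixed free ultrafilter. These are laws, and they satisfy \eqref{stab}. The two sides of \eqref{cons} for $\E^n$ differ only on one interval of length at most $2^{-n}$. By Step 1 and \eqref{dom}, they differ by at most $C\,\Lip(\f)2^{-n/2}$. The inner functions are uniformly Lipschitz, so they converge uniformly on compact sets. By (P1), \eqref{cons} holds in the limit.

It remains to check \eqref{exp}. Fix $(\beta,\gamma)$. Let $\Gamma(x)$ be the sum over the steps $[t_k,t_{k+1}]$ of $\int G(s,(\o\otimes_tx)_{t_k\wedge\cdot},\beta,\gamma)\,ds$. By \eqref{Nquad}, \eqref{cross} and backward induction, $\E_J^{n,\o}[\f^{\beta,\gamma}-\Gamma]=O(h^{3/2})$. For $\e\le1$ we have $\gamma\lhd_{C/\e}\gamma+\e I$, which gives $|F-F'|(\beta,\gamma)\le C_{\beta,\gamma}\mathsf d(F,F')$ for admissible $F,F'$. So $|\Gamma(x)-\Gamma(0)|$ is at most $Ch$ times the $\kappa$-H\"older seminorm of $x$. By (P1) and Kolmogorov's criterion, $\oE|\Gamma-\Gamma(0)|\le Ch^{3/2-\kappa}$. Now \eqref{exp} follows from \eqref{dom}.
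\end{proof}

\begin{example}
Condition \eqref{struct} holds for Isaacs generators
$$G=\inf_{i\in\mathbb N}\sup_{j\in\mathbb N}\big\{b_{ij}\cdot\beta+\tfrac12\mathrm{tr}(\sigma_{ij}\sigma_{ij}^\top\gamma)\big\}$$
whose Borel coefficients are uniformly bounded and uniformly Lipschitz for $[\cdot]_{\kappa,t}$. For instance, they may be Lipschitz functions of the two following quantities.

The first is the rough volatility factor $\int_0^t(t-r)^{H-1/2}d\o_r$, with $\frac12-\kappa<H<\frac12$. It is defined by integration by parts if $[\o]_{\kappa,t}<\infty$, and is set to $0$ otherwise. It is discontinuous in the uniform norm.

The second, for $\kappa=\frac14$, is
$$\sum_{k\ge1}\frac{2^k}{k^2}\int_{t-2^{-k}}^t\min\big(1,2^{k/4}|\o_t-\o_{r\vee0}|\big)\,dr .$$
It is uniformly continuous, so Theorem~\ref{thm:comp} applies to coefficients that are Lipschitz functions of it. It is not H\"older continuous of any order. Indeed, on a path that is zero except for a steep rise of size $\delta$ just before $t$, it has order $1/\ln(1/\delta)$.
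\end{example}

\section{Sharpness of Dini's condition}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
For $m=2$ there is a linear $\lambda$-Lipschitz expectation with $\lambda(h)=C/\ln(e/h)$ and the following property. On the path $\o=0$, for a fixed $(\beta,\gamma)$, the quotient in \eqref{G} has no limit at any $t<1$. In particular Theorem~\ref{thm:rep}(i) fails, and no $G$ satisfies \eqref{exp} with an error $o(h)$.
\end{theorem}
\begin{proof}
Let $f(r):=2+\sin\ln\ln\ln(1/r)$ for $0<r\le r_0$, with $r_0$ small. Let $f$ be constant on $[r_0,\infty)$, and $f(0):=2$. Let $W$ be a planar Brownian motion. Define $\E^\o_{[t,t+h]}$ as the law of $(W^1,\int_0^\cdot\sigma_sdW_s^2)$, where $\sigma_s:=f(\|\o^1\otimes_tW^1\|_{t+s})$. Then \eqref{cons} holds, and \eqref{dom} holds with $L=9$.

Take $\o=0$ and $\f^{\beta,\gamma}(x)=(\bar x^2)^2$, the square of the second coordinate. The quotient in \eqref{G} is
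$$\int_0^1\mathbb E f(\sqrt h\,\|W^1\|_s)^2\,ds=f(\sqrt h)^2+o(1),$$
which has no limit. An expansion \eqref{exp} with error $o(h)$ would give a limit for a.e.\ $t$, by Lebesgue's differentiation theorem.

It remains to prove \eqref{stab}. The laws are centered, so it suffices to construct a coupling. Let $\sigma,\sigma'$ correspond to $\o,\o'$ and the same $W^1$, and set them equal to $1$ after time $h$. Let $\delta:=\|\o-\o'\|_t$. Let $\mu(s):=1/(l_s\ln l_s)$, where $l_s:=3+\ln^+(1/s)$. For $s\le1$, distinguishing the cases $r\le s^{1/4}$ and $r>s^{1/4}$ gives $|f'(r)|\le C\mu(s)(r^{-1}+s^{-1/2})$. Both arguments of $f$ are at least $\frac12\|W^1\|_s$, and $\mathbb P[\|W^1\|_1\le\e]\le Ce^{-1/(C\e^2)}$. Hence, for $p\ge2$,
$$\|\sigma_s-\sigma'_s\|_{L^p}\le C\sqrt p\,\delta\mu(s)s^{-1/2},\qquad\Big\|\sup_{r\le s}|v_r-v'_r|\Big\|_{L^p}\le C\sqrt p\,\delta\mu(s)s^{1/2},$$
where $v_s:=\int_0^s\sigma^2\in[s,9s]$, and $v'$ is defined likewise.

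We couple the second coordinates by time inversion. Set
$$X_s:=v_sM_s,\qquad M_s:=\int_s^\infty\frac{\sigma_r}{v_r}\,dW^2_r,$$
and define $X',M'$ likewise. Given $W^1$, the process $X$ is centered Gaussian with covariance $v_{s\wedge s'}$. So $(W^1,X)$ has the required law. We have
$$X-X'=(v-v')M+v'(M-M'),\qquad\Big|\frac{\sigma_r}{v_r}-\frac{\sigma'_r}{v'_r}\Big|\le C\Big(\frac{|\sigma_r-\sigma'_r|}r+\frac{|v_r-v'_r|}{r^2}\Big).$$
Apply Doob's inequality to the backward Gaussian martingales $M$ and $M-M'$, conditionally on $W^1$, and then Minkowski's inequality. Since $\int_s^\infty\mu(r)^2r^{-3}dr\le C\mu(s)^2s^{-2}$, we obtain
$$\Big\|\sup_{[s,2s]}|X-X'|\Big\|_{L^p}\le Cp\,\delta\mu(s).$$
Let $n:=\lfloor l_h\rfloor\ge3$. Summing $p$-th powers over the dyadic blocks of $[0,h]$ gives
$$\big\|\,\|X-X'\|_h\big\|_{L^2}\le Cp\,\delta\Big(\sum_{k\ge n}(k\ln k)^{-p}\Big)^{1/p}\le\frac{Cp\,n^{1/p}}{n\ln n}\,\delta .$$
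For $p=2+\ln n$, this is at most $C\delta/n\le C\delta/\ln(e/h)$.
\end{proof}

\appendix
\section{Appendix}

In the next lemma, sub- and supersolutions are understood in the classical sense of \cite{CIL}.

\begin{lemma}\label{lem:CIL}
Let $U$ and $-V$ be bounded and u.s.c.\ on $(s_0,s_1]\times\R^m$. Assume that $-\partial_sU-F_1(DU,D^2U)\le0$ and $-\partial_sV-F_2(DV,D^2V)\ge0$ on $(s_0,s_1)\times\R^m$. Let $\chi$ be a barrier. If $U(s,p)-V(s,p')\le\chi(s,p-p')$ holds for $s=s_1$ and all $p,p'$, then it holds for all $s\in(s_0,s_1]$.
\end{lemma}
\begin{proof}
Otherwise, for a small $\eta>0$ and all small $\nu>0$, the function
$$U(s,p)-V(s,p')-\chi(s,p-p')-\nu(|p|^2+|p'|^2)-\eta/(s-s_0)$$
has a positive maximum at some $s<s_1$. As $\nu\to0$, $p-p'$ stays bounded and $\nu(|p|+|p'|)\to0$. The parabolic theorem on sums \cite[Theorem 8.3]{CIL} provides $X,Y$ as in \eqref{barrier} such that
$$\eta/(s-s_0)^2\le\partial_s\chi+F_1(D\chi+2\nu p,X+2\nu I)-F_2(D\chi-2\nu p',Y-2\nu I).$$
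For small $\nu$ this contradicts \eqref{barrier}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:N}}]
\step1 We prove uniqueness. Let $\N,\N'$ be two such families and $\psi\in\Lip_b(\R^m)$. Set $U(s,p):=\N_{[s,s_1]}[x\mapsto\psi(p+\bar x)]$, and define $V$ likewise from $\N'$. These functions are bounded, continuous, and $\Lip(\psi)$-Lipschitz in $p$. Fix $a>0$ and $R:=6a+\Lip(\psi)$. Let $F^n$ be the average of $F$ over the dyadic intervals of length $2^{-n}$, and let $\e_s:=\sup_{|\beta|,|\gamma|\le R}|F_s-F^n_s|$. Then $\int\e_s\,ds\to0$ as $n\to\infty$.

Let $(\alpha,\beta,\gamma)$ be a parabolic superjet of $U-\int_s^{s_1}\e$ at $(s,p)$. Apply $\N_{[s,s+h]}$ to the inequality defining it. By \eqref{dom} and \eqref{Nquad},
$$0\le\alpha h+\int_s^{s+h}\big(F_r(\beta,\gamma)-\e_r\big)dr+o(h).$$
So, on each dyadic interval, $U-\int_s^{s_1}\e$ is a subsolution for $F^n+C(|\gamma|-R)^+$. Similarly, $V+\int_s^{s_1}\e$ is a supersolution for $F^n-C(|\gamma|-R)^+$. Apply Lemma~\ref{lem:CIL} on the successive intervals, with $\chi=a|p|^2+\Lip(\psi)^2/4a$. We get $U-V\le\Lip(\psi)^2/4a+2\int\e$. Hence $U\le V$, and $U=V$ by symmetry. By the product property, $\N=\N'$ on functions of finitely many coordinates. By (P1) and \eqref{dom}, they agree everywhere.

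\step2 If $F$ does not depend on $s$, the family exists. It is Peng's Brownian motion under a dominated nonlinear expectation \cite[Chapter 3]{Pe}, built from the viscosity solutions of $-\partial_sU-F(DU,D^2U)=0$. For $F^n$ we take products of such laws, and \eqref{Nquad} holds uniformly in $n$ by \eqref{cross}. A limit of $\N[F^n]$ along a free ultrafilter has the required properties for $F$. The product property passes to the limit by (P1), since the inner functions are uniformly Lipschitz.

\step3 Averaging in time does not increase $\int\rho_s^2\,ds$. So we may assume that $F,F',\rho$ are constant on each step of a fine grid. On a step $[0,\tau]$, the function
$$q\cdot p+ae^{\tau-s}|p|^2+(\tau-s)\big(|q|\rho+7ea\rho^2\big)$$
is a barrier for $(F,F')$ and for $(F',F)$. Replace the path on this step by the linear path with the same endpoint. By Lemma~\ref{lem:CIL}, the two resulting functionals are at distance at most $C\sqrt\tau\rho$. By \eqref{tens}, the claimed bound holds for the linearly interpolated paths. We conclude by refining the grid.
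\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:markov}}]
For $s\in(s_0,s_1]$, let $U_0(s,p):=\sup\{u(s,x\otimes x')\colon x'\in\O_{s-s_0},\ \bar x'=p\}$, and let $U$ be its u.s.c.\ envelope. Define $V_0,V$ symmetrically from $v$ and $y$.

\step1 We show that $U$ is a subsolution for $F_1$ in the sense of \cite{CIL}. Let $(\alpha,\beta,\gamma)$ be a parabolic superjet of $U$ at $(s,p)$, with $s<s_1$. Choose $\theta_n=(s_n,x\otimes x_n)$ such that $(s_n,\bar x_n,u(\theta_n))\to(s,p,U(s,p))$. For $\nu>0$ and $\delta$ small,
$$\oE\big[(u^{\theta_n}-\f^{\alpha+2\nu,\beta,\gamma+\nu I})(\ch_\delta,B)\big]\le u(\theta_n)-\nu\inf_{\mathbb P\in\PL}\mathbb E^{\mathbb P}\ch_\delta+o(1)\qquad(n\to\infty).$$
The infimum is positive by (P1). So Lemma~\ref{lem:OS} gives $\alpha+2\nu+F_1(\beta+O(\delta),\gamma+\nu I)\ge0$. Let $\delta\to0$ and $\nu\to0$. In the same way, $V$ is a supersolution for $F_2$.

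\step2 Fix $K>0$. Choose $\alpha\le0$ such that $\alpha+F_1(2Kp,2KI)<0$ for $|p|\le1$. The conclusion of Lemma~\ref{lem:OS} is impossible for the triple $(\alpha,0,2KI)$ and $\tau=\ch_1\wedge r$, so its hypothesis fails. Since $\mathbb P[\ch_1<r]\le Cr$ on $\PL$, we deduce that, for every $\theta$,
\begin{equation}\label{time}
u(\theta)\le\sup_{x'\in\O_r}\big[u^\theta(r,x')-K|\bar x'|^2\big]+C_Kr .
\end{equation}
A symmetric inequality holds for $v$. In both, only endpoints of size $O(K^{-1/2})$ matter, because $u$ and $v$ are bounded.

By \eqref{time}, $U(s_1,p)\le\sup_{p'}[U_0(s_1,p')-K|p-p'|^2]$, and symmetrically for $V$. Letting $K\to\infty$, the hypothesis gives $U(s_1,p)-V(s_1,p')\le\chi(s_1,p-p')$. Lemma~\ref{lem:CIL} extends this to $(s_0,s_1]$. Finally, apply \eqref{time} at $(s_0,x)$ and its analogue at $(s_0,y)$. Letting $r\to0$ and then $K\to\infty$ gives the result.
\end{proof}

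\end{document}
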